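# Multifluid limits of the compressible Navier–Stokes equations with phase-dependent viscosities in any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bresch and Hillairet derived a Baer–Nunziato system from the one-dimensional Navier–Stokes equations with variable viscosity. We carry out the derivation in every dimension, with arbitrary contrasts in shear viscosity, bulk viscosity, density and pressure law. We treat non-periodic layered mixtures and locally periodic mixtures with sharp interfaces, and prove that the lifespan is uniform in the microstructure. For layers we obtain a closed system with an anisotropic relaxation term. For locally periodic mixtures we obtain the optimal rate $O(\varepsilon)$. In dimension $d\ge2$, the Bresch–Hillairet closure holds for all these data if and only if the shear viscosity is constant.

## 1. Introduction

On $\mathbb T^d=\mathbb R^d/\mathbb Z^d$ consider
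$$
\begin{gathered}
\partial_t\rho+\operatorname{div}(\rho u)=0,\qquad \partial_t(\rho c)+\operatorname{div}(\rho cu)=0,\\
\partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)=\operatorname{div}\Sigma(\xi,\nabla u),
\end{gathered}\tag{1}
$$
where
$$\Sigma(\xi,G)=\mu(\xi)(G+G^T)+(\lambda(\xi)\operatorname{tr}G-p(\xi))\,\mathrm{Id}.$$
The state $\xi=(\rho,c)\in\mathcal O=(0,\infty)\times\mathbb R$ consists of the density and a label identifying the fluid. We assume
$$p,\mu,\lambda\in C^\infty(\mathcal O),\qquad \mu>0,\qquad 2\mu+d\lambda\ge0,\qquad \eta:=2\mu+\lambda>0.$$
We write $(\nabla u)_{ab}=\partial_bu_a$ and $\mathbb D=\frac12(\nabla u+\nabla u^T)$. Divergences of matrices are taken row by row.

When the initial state oscillates rapidly, one expects averaged equations
$$
\begin{aligned}
&\partial_t\langle\beta\rangle+\operatorname{div}(\langle\beta\rangle u)=\langle(\beta-\rho\partial_\rho\beta)\theta\rangle\qquad(\beta\in C^\infty(\mathcal O)),\\
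&\partial_t(\langle\rho\rangle u)+\operatorname{div}(\langle\rho\rangle u\otimes u)=\operatorname{div}\langle\Sigma\rangle .
\end{aligned}\tag{2}
$$
Here $\langle\cdot\rangle$ is a local average and $\theta$ is the microscopic dilation rate. The problem is to identify $\theta$ and $\langle\Sigma\rangle$.

### Previous results

The main theorem of Bresch and Hillairet [1] concerns $d=1$, velocities bounded in $H^1$, densities bounded above and below, and an initial Young measure with finitely many atoms. Locally in time, a subsequence converges, the atomic structure persists, and
$$
\theta=\frac{\sigma+p}{\eta},\qquad
\sigma=\frac{\operatorname{div}u-\langle p/\eta\rangle}{\langle1/\eta\rangle},\qquad
\langle\Sigma\rangle=\sigma\,\mathrm{Id}+2\mu(\mathbb D-\operatorname{div}u\,\mathrm{Id}).\tag{3}
$$
The last term vanishes for $d=1$. The introduction of [1] formulates the three-dimensional problem for two fluids with different viscosities, but the theorem does not cover it.

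The other derivations known to me fall into two groups.

* **One dimension.** After Serre [2], Amosov and Zlotnik [3] obtained $O(\varepsilon)$ estimates for periodic oscillations; Zlotnik [4] includes heat conduction. Different viscosities and pressure laws are treated globally in time by Bresch, Burtea and Lagoutière [5] and, with heat conduction, by Gonin–Joubert [6].
* **Several dimensions, with constant viscosities common to all phases.** This is the setting of Hillairet [7], Bresch and Huang [8], and Bresch and Hillairet [9]. Burtea and Zatorska [10] recently treated global finite-energy solutions in three dimensions with two pressure laws.

For one fixed interface between fluids of different viscosities, there are existence results of Tani [11] and Zodji [12]. They do not address bounds uniform under refinement of the mixture.

### What is new

To my knowledge, the theorems below are the first rigorous derivation of (2) in dimension $d\ge2$ with viscosities depending on the phase or density. They need no smallness, no monotonicity of the pressure, no preparation of the initial velocity, and no assumed bounds on the solutions.

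As in [1], they are local in time and exclude vacuum. The constitutive laws are smooth here, whereas [1] allows $C^1$ laws. For $d\ge2$ we impose a geometry on the data. Theorem 4 shows that some information beyond the Young measure is necessary.

## 2. Results

A *regular solution* is a distributional solution of (1) with $\xi$ valued in a compact subset of $\mathcal O$ and
$$u\in L^2(0,T;W^{1,\infty})\cap W^{1,1}(0,T;L^2).$$
Across a sharp interface, this formulation expresses continuity of the velocity and of the normal stress.

Fix $k=d+2$ and $s=2k$. We consider two classes of data.

**(L) Layered data.** Let $\phi^0:\mathbb T^d\to\mathbb R/\mathbb Z$ be smooth without critical points. Let $\mathcal Z$ consist of the fields $\partial_a\phi^0\partial_b-\partial_b\phi^0\partial_a$, $a<b$, which are tangent to its level sets. Write $Z^I$ for a product of $|I|$ of these fields. We assume that the $\xi_j^0$ take values in a fixed compact set $K\subset\mathcal O$ and that
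$$\sup_j\sum_{|I|\le s}\big(\|Z^I\xi_j^0\|_{L^\infty}+\|Z^Iu_j^0\|_{H^1}\big)<\infty .$$
We also assume that $u_j^0\rightharpoonup u^0$ in $H^1$ and that $\xi_j^0$ generates a Young measure $\nu^0_x$.

Across the layers, $\xi_j^0$ is merely measurable. No periodicity or scale separation is assumed.

**(P) Locally periodic data.** Let $\Gamma\subset\mathbb T^d$ be a smooth closed hypersurface, possibly disconnected. Let $\zeta(x,y)$ take values in a compact subset of $\mathcal O$ and have bounded derivatives of all orders on $\mathbb T^d\times(\mathbb T^d\setminus\Gamma)$. Let $u^0(x)$ and $Y^0(x,y)$ be smooth periodic vector fields with $\det(\mathrm{Id}+\nabla_yY^0)>0$. For large $1/\varepsilon\in\mathbb N$,
$$X^0_\varepsilon(x)=x+\varepsilon Y^0(x,x/\varepsilon)$$
is a local diffeomorphism of degree one, hence a diffeomorphism of $\mathbb T^d$. The data are
$$\xi_\varepsilon^0(X_\varepsilon^0(x))=\zeta(x,x/\varepsilon),\qquad u_\varepsilon^0=u^0.$$
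This includes arrays of drops or bubbles whose shapes and volume fractions vary with $x$.

**Theorem 1 (uniform lifespan).** *In each class there are $T,C>0$, independent of $j$ or of small $\varepsilon$, such that (1) has a unique regular solution on $[0,T]$. The state stays in a fixed compact subset of $\mathcal O$, and*
$$\|u(t)\|_{H^1}+t^{1/4}\|\nabla u(t)\|_{L^\infty}\le C.$$

The next theorems hold on such a uniform interval.

**Theorem 2 (layers).** *In class (L), the whole sequence $u_j$ converges to some $u$ in $C([0,T];L^2)$, and $\xi_j(t)$ generates a Young measure $\nu_{t,x}$ for each $t$. Let $\phi$ be the transport of $\phi^0$ by the flow of $u$, and put*
$$n=\nabla\phi/|\nabla\phi|,\qquad \Pi=\mathrm{Id}-n\otimes n,\qquad \operatorname{div}_\tau u=\operatorname{div}u-n\cdot\mathbb Dn .$$
*Then (2) holds with data $(\nu^0,u^0)$, where $\langle g\rangle=\int g\,d\nu_{t,x}$ and*
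$$
\theta(\xi)=\frac{\sigma+p(\xi)+2\mu(\xi)\operatorname{div}_\tau u}{\eta(\xi)},\qquad
\sigma=\frac{\operatorname{div}u-\langle(p+2\mu\operatorname{div}_\tau u)/\eta\rangle}{\langle1/\eta\rangle},\tag{4}
$$
$$
\langle\Sigma\rangle=\sigma\,n\otimes n+\frac{2(\Pi\mathbb Dn\otimes n+n\otimes\Pi\mathbb Dn)}{\langle1/\mu\rangle}+2\langle\mu\rangle\Pi\mathbb D\Pi+\langle\lambda\theta-p\rangle\Pi .\tag{5}
$$
*If $\nu^0=\sum_i\alpha_i^0\delta_{\xi_i^0}$ with $\xi_i^0(x)\in K$, then $\nu=\sum_i\alpha_i\delta_{\xi_i}$. With $\xi_i=(\rho_i,c_i)$ and $D_t=\partial_t+u\cdot\nabla$,*
$$\partial_t\alpha_i+\operatorname{div}(\alpha_iu)=\alpha_i\theta(\xi_i),\qquad D_t\rho_i=-\rho_i\theta(\xi_i),\qquad D_tc_i=0.\tag{6}$$

For two phases, (4) and (6) give
$$
D_t\alpha_+=\frac{\alpha_+\alpha_-}{\alpha_+\eta_-+\alpha_-\eta_+}\Big[p_+-p_--(\lambda_+-\lambda_-)\operatorname{div}u-2(\mu_+-\mu_-)\,n\cdot\mathbb Dn\Big].\tag{7}
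$$
Thus the relaxation depends on the orientation of the layers. For $d=1$ the family $\mathcal Z$ is empty and $\Pi=0$. Theorem 2 then recovers the derivation of [1] for smooth laws, with arbitrary Young measures and without extracting a subsequence.

For $m=(\varrho,c)$ and $\det F>0$, write
$$\Xi(m,F)=(\varrho/\det F,\,c).$$
In class (P), set $m=(\zeta_1\det(\mathrm{Id}+\nabla_yY^0),\zeta_2)$ and denote the mean in $y$ by a bar. For unknowns $v(t,x)$ and $w(t,x,y)$ with $\bar w=0$, define
$$
\mathbf L=\nabla_xv+\nabla_yw,\quad \mathbf F=\mathrm{Id}+\nabla_yY^0+\int_0^t\mathbf L,\quad
\boldsymbol\xi=\Xi(m,\mathbf F),\quad \mathbf G=\mathbf L\mathbf F^{-1}.
$$
The limit system is
$$
\operatorname{div}_y\big(\Sigma(\boldsymbol\xi,\mathbf G)\operatorname{cof}\mathbf F\big)=0,\qquad
\bar\varrho\,\partial_tv=\operatorname{div}_x\overline{\Sigma(\boldsymbol\xi,\mathbf G)\operatorname{cof}\mathbf F},\qquad v(0)=u^0.\tag{8}
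$$
Its Eulerian quantities are
$$
X=x+\int_0^tv,\qquad u=v\circ X^{-1},\qquad
\langle g\rangle\circ X=\frac{\overline{g(\boldsymbol\xi,\mathbf G)\det\mathbf F}}{\det\nabla X}.\tag{9}
$$

**Theorem 3 (locally periodic mixtures).** *System (8) has a unique solution on $[0,T]$ with $\mathbf L$, $1/\det\mathbf F$ and $\partial_tv$ bounded. It satisfies (2) with $\theta=\operatorname{tr}\mathbf G$. Let $X_\varepsilon$ be the flow of $u_\varepsilon$ starting from $X_\varepsilon^0$. Then*
$$
\begin{aligned}
\|u_\varepsilon-u\|_{L^\infty_tL^2_x}
&+\|\xi_\varepsilon\circ X_\varepsilon-\boldsymbol\xi(t,x,x/\varepsilon)\|_{L^\infty_tL^2_x}\\
&+\|\nabla u_\varepsilon\circ X_\varepsilon-\mathbf G(t,x,x/\varepsilon)\|_{L^2_{t,x}}\le C\varepsilon .
\end{aligned}\tag{10}
$$
*For every bounded Lipschitz function $\beta(x,\xi)$,*
$$\sup_t\Big|\int\big(\beta(x,\xi_\varepsilon)-\langle\beta(x,\cdot)\rangle\big)dx\Big|\le C\varepsilon\|\beta\|_{W^{1,\infty}}.\tag{11}$$
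*The rate in (10) is optimal: unless $\mathbf G\equiv\nabla u\circ X$, one has $\liminf\varepsilon^{-1}\|u_\varepsilon-u\|_{L^2_{t,x}}>0$. This occurs, for example, if $u^0=0$ and $p(\zeta)$ depends on $y$.*

**Theorem 4 (validity of the Bresch–Hillairet closure).** *Let $d\ge2$.*

1. *If $\mu$ is constant, then (3) holds in both classes, for arbitrary $\lambda$ and $p$.*
2. *If $\mu$ is not constant, there are two sequences in class (L) with the same initial velocity and initial Young measure whose limiting Young measures differ for all small $t>0$.*

The main step is a Lipschitz estimate independent of the microstructure. It combines the singular profile equation of Joly, Métivier and Rauch [13], tangential regularity in the spirit of Chemin [14], and the regularity of tractions and tangential gradients in laminates [15]. The algebra leading to (5) is that of layered elastic media [16].

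## 3. Lagrangian form

Let $X$ be the flow of $u$ starting from an orientation-preserving diffeomorphism $X^0$. Set
$$v=u\circ X,\qquad F=\nabla X,\qquad m=(\varrho,c)=\big((\rho^0\circ X^0)\det\nabla X^0,\ c^0\circ X^0\big).$$
For regular solutions, $X$ is bi-Lipschitz. The first two equations of (1) then say $\xi\circ X=\Xi(m,F)$, and the third says $\varrho\partial_tv=\operatorname{div}(\Sigma\operatorname{cof}F)$.

We add a null Lagrangian, a classical device in elasticity. With $L=\partial_tF$ and $G=LF^{-1}$,
$$\partial_t\operatorname{cof}F=(\operatorname{tr}G\,\mathrm{Id}-G^T)\operatorname{cof}F,$$
and this field is divergence free by Piola's identity. For a constant $\kappa>0$ define
$$S(m,F,L)=\big[\Sigma(\Xi(m,F),G)+\kappa(\operatorname{tr}G\,\mathrm{Id}-G^T)\big]\operatorname{cof}F=:A(m,F)L-P(m,F).$$
Then (1) is equivalent to
$$\varrho\partial_tv=\operatorname{div}S(m,F,\nabla v),\qquad\partial_tF=\nabla v.\tag{12}$$
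If $G_0$ and $G_a$ are the trace-free symmetric and the antisymmetric parts of $G$, then
$$\frac{AL:L}{\det F}=(2\mu-\kappa)|G_0|^2+\kappa|G_a|^2+\frac{2\mu+d\lambda+(d-1)\kappa}{d}(\operatorname{tr}G)^2 .$$
Hence, given a compact set $\mathcal K\subset\mathcal O\times\{\det F>0\}$, the tensor $A$ is positive definite near $\mathcal K$ for small $\kappa$. Using a cutoff, we modify $A$ and $P$ outside $\mathcal K$ so that they are globally defined, bounded with all derivatives, and
$$AL:L\ge a_0|L|^2,\qquad a_0>0.$$

From now on $T\le1$, and $\|\cdot\|$ is the spatial $L^2$ norm.

**Lemma 5.** *Let $\varrho$ be time independent and bounded above and below by positive constants, and let $A$ be bounded and uniformly positive. Suppose $e\in L^2_tH^1\cap W^{1,1}_tL^2$ solves $\varrho\partial_te=\operatorname{div}(A\nabla e+g)+f$, with*
$$\|e(0)\|+\|f\|_{L^1_tL^2}\le\delta,\qquad \|g(t)\|\le\gamma(t)\Big(\delta+\int_0^t\|\nabla e\|\Big),\qquad\gamma\in L^2(0,T).$$
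*Then $\sup_t\|e\|+\|\nabla e\|_{L^2_tL^2}\le C\delta$.*

*Proof.* Put $\mathcal E(t)=\sup_{[0,t]}\|e\|^2+\int_0^t\|\nabla e\|^2$. Testing with $e$ gives $\mathcal E(t)\le C\delta^2+C\int_0^t\gamma^2(\delta^2+\mathcal E)$. Apply Gronwall's lemma. ∎

The same proof works with any constant-coefficient gradient in place of $\nabla$.

## 4. The uniform estimate

### Setting

Call a finite family $\mathcal Z$ of smooth vector fields on $\mathbb T^d_y$ *admissible* if every point has a chart $(z_1,\dots,z_d)$ in which $\partial_{z_2},\dots,\partial_{z_d}$ are smooth linear combinations of members of $\mathcal Z$. Fix a finite cover by coordinate cubes $Q$, each relatively compact in such a chart.

For $1/\varepsilon\in\mathbb N$, let $D=\nabla_x+\varepsilon^{-1}\nabla_y$, and let $\operatorname{Div}$ be the corresponding divergence. On $\mathbb T^d_x\times\mathbb T^d_y$ we solve
$$\varrho\partial_tU=\operatorname{Div}S,\qquad S=A(m,F)L-P(m,F),\qquad L=DU,\qquad U(0)=U^0,\tag{13}$$
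together with $F=F^0+\int_0^tL$.

In this section, $Z^I$ is a word in the *letters*
$$Z_0=t\partial_t,\qquad\partial_{x_1},\dots,\partial_{x_d},\qquad Z\in\mathcal Z.$$
The letters $Z_0$ and $\partial_{x_a}$ commute with all letters and with $D$. At each time put
$$\|f\|_\ell=\sum_{|I|\le\ell}\|Z^If\|_{L^2_{x,y}},\qquad [f]_\ell=\sum_{|I|\le\ell}\|Z^If\|_{L^\infty_{x,y}},\qquad\|f\|_{-1}=0.$$

On a cube $Q$, let $N=\nabla z_1$ and $\tau_a=\partial y/\partial z_a$, and define
$$q=(SN,\ L\tau_2,\dots,L\tau_d).$$
We have $L=\sum_aL\tau_a\otimes\nabla z_a$. The map $\omega\mapsto (A(\omega\otimes N))N$ is uniformly positive definite, so $L\tau_1$ can be recovered from $q$. Therefore
$$L=\Psi(y,m,F,q)=\Psi_1(y,m,F)q+\Psi_0(y,m,F),\tag{14}$$
where $\Psi_0$ and $\Psi_1$ are bounded with all derivatives.

**Proposition 6.** *Suppose $F^0$ is smooth and*
$$\varrho\ge1/M,\qquad [m]_s+[F^0]_s+\|U^0\|_s+\|DU^0\|_s\le M.$$
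*There are $T,C>0$, depending only on $M,\mathcal Z,A,P$, and a solution of (13) with $F=F^0+\int_0^tL$ such that, for almost every $t\le T$,*
$$[U]_0+\|U\|_s+\|L\|_{s-1}+\|S\|_{s-1}+t^{1/2}\|\partial_tU\|_{s-1}\le C,\tag{15}$$
$$[L]_k\le C(1+\varepsilon^{1/2}t^{-1/4}),\qquad[F-F^0]_k\le Ct^{3/4},\tag{16}$$
$$\|\partial_{z_1}q\|_{L^2(\mathbb T^d\times Q)}\le Ct^{-1/2}.\tag{17}$$
*If the data do not depend on $x$, neither does the solution.*

### Proof

First assume that the data are smooth. Prescribe a smooth $F=F^0+H$ with
$$[H]_k\le1,\qquad\|H\|_s\le t^{1/2}\qquad(0\le t\le T).\tag{18}$$
In the variables $(x,y-x/\varepsilon)$, the linear problem (13) is a strongly parabolic system in $(t,x)$ depending smoothly on a parameter. It therefore has a unique smooth solution. Put
$$W=U-U^0,\qquad B=\sup_{t\le T}t^{1/4}[L]_k<\infty,\qquad b=1+T^{1/4}B.$$
Constants below depend only on $M,\mathcal Z,A,P$.

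**Step 1: products and commutators.** Fix a word $I$ of length $\ell\le s$. The difference $Z^IS-AZ^IL$ is a sum of products. Each consists of a bounded function, derivatives of $m$, $F^0$ and $H$, and at most one factor $Z^{I'}L$, with $|I'|<\ell$. The total order is at most $2k$.

If all derivatives of $H$ in a product have order at most $k$, its $L^2$ norm is at most $C(1+\|L\|_{\ell-1})$. Otherwise exactly one has order above $k$, and all other factors have order below $k$. The norm is then at most $Ct^{1/2}(1+Bt^{-1/4})$. Hence
$$\|Z^IS-AZ^IL\|\le C(\|L\|_{\ell-1}+b),\qquad\|S\|_\ell\le C(\|L\|_\ell+b).\tag{19}$$

Let $\widetilde Z^I$ be obtained from $Z^I$ by replacing every $Z_0$ with $Z_0+1$. Then $\partial_tZ^I=\widetilde Z^I\partial_t$, and $\widetilde Z^I-Z^I$ is a combination of shorter words. With $h=\|L\|_{\ell-1}+\|W\|_\ell+b$, we get
$$\|\widetilde Z^IS-AZ^IL\|\le Ch.\tag{20}$$

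The commutator of $Z^I$ or $\widetilde Z^I$ with a $y$-derivative vanishes unless $I$ contains a letter of $\mathcal Z$. By induction, it can be written as a sum of terms $\chi(y)Z^{I'}\partial_{y_a}$, and also as a sum of terms $\chi(y)\partial_{y_a}Z^{I'}$. In both forms $\chi$ is smooth and $|I'|<\ell$. The first form and the identity
$$\varepsilon^{-1}\nabla_yW=L-DU^0-\nabla_xW\tag{21}$$
give
$$\|DZ^IW-Z^IL\|\le Ch.\tag{22}$$
If $I$ contains a letter of $\mathcal Z$, we may arrange for such a letter to act first. Then (21) also gives
$$\varepsilon^{-1}\|Z^IW\|\le Ch.\tag{23}$$

By the second form, $[\widetilde Z^I,\operatorname{Div}]S$ is a sum of terms $\chi(y)(D_a-\partial_{x_a})Z^{I'}S$. Pair these with $Z^IW$ and integrate $D_a$ by parts. The factor $\varepsilon^{-1}$ arising from $D_a\chi$ is controlled by (23). Using (19) and (22),
$$\Big|\int[\widetilde Z^I,\operatorname{Div}]S\cdot Z^IW\Big|\le C\big(h\|Z^IL\|+h^2+\|L\|_\ell\|W\|_\ell\big).\tag{24}$$

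**Step 2: energy estimates.** Define
$$E_I^2=\sup_{0<t\le T}\frac1t\Big(\|Z^IW(t)\|^2+\int_0^t\|Z^IL\|^2\Big),\qquad E=\sum_{|I|\le s}E_I.$$
These are finite because $W$ is smooth and $Z^IW(0)=0$. Write $I'\prec I$ if $I'$ is shorter than $I$, or has the same length and more letters $Z_0$. Put $E_{\prec I}=\sum_{I'\prec I}E_{I'}$.

Equation (13) gives $\partial_tZ^I(\varrho W)=\widetilde Z^I\operatorname{Div}S$. The expression $\partial_t[Z^I(\varrho W)-\varrho Z^IW]$ is a sum of bounded multiples of $t^{-1}Z_0Z^{I'}W$, where $I'$ is obtained by deleting at least one spatial letter from $I$. Each word $Z_0Z^{I'}$ precedes $I$. So this expression has norm at most $Ct^{-1/2}E_{\prec I}$.

Test the equation with $Z^IW$, whose norm is at most $t^{1/2}E_I$. By (20), (22), (24) and Young's inequality,
$$\frac d{dt}\int\varrho|Z^IW|^2+a_0\|Z^IL\|^2\le C\big(E_{\prec I}E_I+h^2+\|L\|_\ell\|W\|_\ell\big).$$
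Moreover,
$$\int_0^th^2\le Ct\,(E_{\prec I}^2+TE^2+b^2),\qquad\int_0^t\|L\|_\ell\|W\|_\ell\le Ct\,T^{1/2}E^2.$$
It follows that $E_I\le C(E_{\prec I}+b+T^{1/4}E)$. Finite induction along $\prec$ gives $E\le C(b+T^{1/4}E)$. Hence $E\le Cb$ for small $T$.

For $|I|\le s-1$, apply the identity
$$t\|f(t)\|^2=\int_0^t\Big(\|f\|^2+2\int f\cdot Z_0f\Big)$$
to $f=Z^IL$. Using also (19) and $\partial_tU=t^{-1}Z_0W$, we obtain
$$\|L\|_{s-1}+\|S\|_{s-1}+t^{1/2}\|\partial_tU\|_{s-1}\le Cb.\tag{25}$$

**Step 3: the Lipschitz bound.** In this step norms are taken on $\mathbb T^d\times Q$. The equation, and the symmetry of the second derivatives $D_aD_{a'}U$, give
$$(\partial_{z_1}S)N=\varepsilon(\varrho\partial_tU-\operatorname{div}_xS)-\sum_{a\ge2}(\partial_{z_a}S)\nabla z_a,$$
$$(\partial_{z_1}L)\tau_a=(\partial_{z_a}L)\tau_1+\varepsilon\big[((\tau_a\cdot\nabla_x)L)\tau_1-((\tau_1\cdot\nabla_x)L)\tau_a\big]\qquad(a\ge2).$$
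All derivatives of $S$ and $L$ on the right are smooth combinations of letters. Thus (25) implies
$$\|q\|_{s-1}\le Cb,\qquad\|\partial_{z_1}q\|_{s-2}\le Cb\,(1+\varepsilon t^{-1/2}).\tag{26}$$

In the $2d-1$ variables $(x,z_2,\dots,z_d)$ we have $H^d\subset L^\infty$. Combining this with the one-dimensional interpolation inequality in $z_1$ gives
$$\|f\|_{L^\infty}^2\le C\|f\|_d\big(\|f\|_d+\|\partial_{z_1}f\|_d\big).\tag{27}$$
The commutator of $\partial_{z_1}$ with a letter is a smooth combination of $\partial_{z_1}$ and letters. Since $k+d=s-2$, we may apply (26) and (27) to $f=Z^Iq$ for $|I|\le k$. This gives
$$[q]_k\le Cb\,(1+\varepsilon^{1/2}t^{-1/4}).$$
By (14) and (18), $[L]_k$ satisfies the same bound. Summing over the cubes, $B\le C(1+T^{1/4}B)$. For small $T$, therefore, $B\le C$ and $b\le C$.

Next, (21) and Step 2 give $\|Z_0W\|_d\le Ct^{1/2}$ and $\|\nabla_yZ_0W\|_d\le C$. Applying (27) to $Z_0W$ and to $U^0$ yields
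$$[\partial_tU]_0\le Ct^{-3/4},\qquad [U]_0\le C.\tag{28}$$

Finally, put $\widetilde H=\int_0^tL$. Since $Z_0\int_0^tf=\int_0^t(Z_0+1)f$, we have $\|\widetilde H\|_s\le Ct$ and $[\widetilde H]_k\le Ct^{3/4}$. So $\widetilde H$ satisfies (18) for small $T$.

**Step 4: construction.** For general data, mollify to obtain smooth $m_i,U_i^0$ with
$$\|m_i-m\|+\|U_i^0-U^0\|\le2^{-i}.$$
The hypotheses hold with $CM$ in place of $M$. Indeed, $D$ commutes with convolution. Also, iterated commutators of a mollifier of width $\delta$ with smooth vector fields have kernels $\delta^{-d}\chi(y,(y-y')/\delta,\delta)$, with $\chi$ smooth and compactly supported in its second variable. They are therefore uniformly bounded on $L^2$ and $L^\infty$. This is Friedrichs' lemma.

Start with $F_0=F^0$. Let $U_i$ solve the linear problem for $(m_i,U_i^0,F_i)$, and set $F_{i+1}=F^0+\int_0^tL_i$. Steps 1–3 apply to every iterate. The difference $U_{i+1}-U_i$ solves the equation of Lemma 5 with coefficients $\varrho_{i+1},A_{i+1}$ and
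$$f=-(\varrho_{i+1}-\varrho_i)\partial_tU_i,\qquad g=(A_{i+1}-A_i)L_i-(P_{i+1}-P_i).$$
Put $\delta_i=\sup_t\|U_{i+1}-U_i\|+\|L_{i+1}-L_i\|_{L^2_tL^2}$. By (28) and $[L_i]_0\le Ct^{-1/4}$,
$$\delta_i\le C2^{-i}+CT^{1/2}\delta_{i-1}.$$
For small $T$ the $\delta_i$ are summable. The limit solves the nonlinear problem, and (15)–(17) follow by weak lower semicontinuity. The construction preserves independence of $x$. ∎

### Two consequences

By (15) and (17), the functions $q$ are bounded in $L^\infty_tL^2$ and in $H^1((t_0,T)\times\mathbb T^d\times Q)$ for each $t_0>0$. The functions $U$ are bounded in $L^\infty_tH^1_{x,y}$ and equicontinuous in $L^2$. Thus, for any family of these solutions with the same $M$:

**(C)** *The functions $q$ are precompact in $L^2((0,T)\times\mathbb T^d\times Q)$, the functions $U$ are precompact in $C([0,T];L^2)$, and $|q|\le Ct^{-1/4}$.*

Now consider, at a fixed point, two solutions of the ODE $\partial_tF=L=\Psi(y,m,F,q)$ with $|q|,|q'|\le Ct^{-1/4}$. Gronwall's lemma gives
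$$
\|F-F'\|_{L^\infty_t}+\|(L,S)-(L',S')\|_{L^2_t}\le C\big(|m-m'|+|F(0)-F'(0)|+\|q-q'\|_{L^2_t}\big).\tag{29}
$$

## 5. Proof of Theorem 1

For $f\in L^2_yH^d_x\subset L^2_yC_x$, define $\mathcal Rf(x)=f(x,x/\varepsilon)$. Then
$$\|\mathcal Rf\|^2\le\int\sup_x|f(x,y)|^2dy\le C\|f\|_{L^2_yH^d_x}^2,\qquad\|\mathcal Rf\|_{L^\infty}\le\|f\|_{L^\infty}.$$
The operator $\mathcal R$ commutes with continuous nonlinear functions. By mollification, $\nabla\mathcal Rf=\mathcal RDf$ and $\operatorname{div}\mathcal Rf=\mathcal R\operatorname{Div}f$ whenever $f$ and the indicated derivative belong to $L^2_yH^d_x$.

In class (L), take $\varepsilon=1$, $m=\xi_j^0(y)$, $U^0=u_j^0(y)$, $F^0=\mathrm{Id}$ and $X^0=\mathrm{id}$. The family $\mathcal Z$ is admissible, with $z_1=\phi^0$ locally.

In class (P), cover the cell by charts in which $\Gamma$ is absent or equals $\{z_1=0\}$. Let $\mathcal Z$ consist of cut-off versions of the fields $\partial_{z_a}$, $a\ge2$. This family is admissible and tangent to $\Gamma$. Take
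$$F_\varepsilon^0=\mathrm{Id}+\nabla_yY^0+\varepsilon\nabla_xY^0,\qquad m_\varepsilon=(\zeta_1\det F_\varepsilon^0,\zeta_2),\qquad U_\varepsilon^0=u^0(x+\varepsilon Y^0).$$
Note that $DU_\varepsilon^0=\nabla u^0(x+\varepsilon Y^0)F_\varepsilon^0$.

In both cases Proposition 6 applies with a uniform $M$. Choose $\mathcal K$ to contain a fixed neighbourhood of all initial values of $(m,F)$, and of $K\times\{\mathrm{Id}\}$ in class (L). By (16), the cutoff of Section 3 is inactive for small $T$.

Set $v=\mathcal RU$ and $X=X^0+\int_0^tv$. Then $\nabla X=\mathcal RF$, and (12) holds. For small $T$, the map $X\circ(X^0)^{-1}$ differs from the identity by a map with Lipschitz constant at most $1/2$. So $X$ is uniformly bi-Lipschitz. Returning to Eulerian variables gives a regular solution with the stated bounds.

For uniqueness, write two regular solutions in the form (12), with $\mathcal K$ containing both ranges. Lemma 5 applies to $v-v'$ with $\delta=0$ and $\gamma=C(1+\|\nabla v'\|_{L^\infty})$. ∎

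## 6. Proof of Theorem 2

The profiles depend only on $y$, which we rename $x$. We have $m_j=\xi_j^0$ and $N=\nabla\phi^0$. In this section a bar means integration in $m$ against $\nu_x^0$.

**The Lagrangian limit.** By (C), along a subsequence $v_j\to v$ in $C_tL^2$ and $q_j\to q$ in $L^2$ on each cube. For almost every $x$ and every $m\in K$, solve
$$\partial_t\mathbf F=\mathbf L:=\Psi(x,m,\mathbf F,q(t,x)),\qquad\mathbf F(0)=\mathrm{Id},$$
and put $\mathbf S=S(m,\mathbf F,\mathbf L)$. The definitions agree on overlapping cubes, since $\mathbf L$ is characterized by
$$\mathbf L=\nabla v\ \text{ on }N^\perp,\qquad\mathbf SN=\lim_jS_jN.\tag{30}$$
These functions are continuous in $m$, and $|\mathbf L|\le Ct^{-1/4}$. The cutoff is therefore inactive for uniformly small $T$. By (29),
$$F_j-\mathbf F(t,x,m_j(x))\to0\ \text{ in }C_tL^2,\qquad (L_j,S_j)-(\mathbf L,\mathbf S)(t,x,m_j(x))\to0\ \text{ in }L^2_{t,x}.\tag{31}$$
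The fundamental theorem on Young measures gives $g(t,x,m_j(x))\rightharpoonup\bar g$ for Carathéodory functions dominated by $Ct^{-1/4}$. Hence
$$\bar{\mathbf L}=\nabla v,\qquad\bar\varrho\,\partial_tv=\operatorname{div}\bar{\mathbf S},\qquad v(0)=u^0.\tag{32}$$

**Uniqueness of the limit.** By (30) and (32), $\mathbf L-\nabla v=\omega\otimes N$ with $\bar\omega=0$, while $\mathbf SN$ is independent of $m$. Any two subsequential limits therefore satisfy
$$\overline{(\mathbf S-\mathbf S'):(\mathbf L-\mathbf L')}=(\bar{\mathbf S}-\bar{\mathbf S}'):\nabla(v-v').\tag{33}$$
Test the difference of the momentum equations with $v-v'$. With norms in $L^2(d\nu_x^0\,dx)$,
$$\frac d{dt}\int\bar\varrho|v-v'|^2+a_0\|\mathbf L-\mathbf L'\|^2\le Ct^{-1/2}\|\mathbf F-\mathbf F'\|^2\le C\int_0^t\|\mathbf L-\mathbf L'\|^2.\tag{34}$$
Gronwall's lemma gives $v=v'$ and $\bar{\mathbf S}=\bar{\mathbf S}'$, hence $q=q'$. The whole sequence converges.

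**The Eulerian limit.** The uniformly bi-Lipschitz maps $X_j$ converge uniformly to $X=x+\int_0^tv$. For $u=v\circ X^{-1}$,
$$\|u_j-u\|\le C\|v_j-v\|+Ct^{-1/4}\|X_j-X\|\le C\sup_t\|v_j-v\|\to0.$$
Put $\boldsymbol\xi=\Xi(m,\mathbf F)$ and $\mathbf G=\mathbf L\mathbf F^{-1}$, and define $\langle g\rangle$ by (9) with the present meaning of the bar. Changing variables by $X_j$ and using (31), we get
$$g(\xi_j,\nabla u_j)\rightharpoonup\langle g\rangle$$
for every smooth $g(\xi,G)$ affine in $G$. If $g$ depends only on $\xi$, this holds at each time. In particular $\langle1\rangle=1$ and $\langle G\rangle=\nabla u$. The measure $\nu_{t,X(t,x)}$ is the image under $m\mapsto\boldsymbol\xi$ of
$$\frac{\det\mathbf F}{\det\nabla X}\,\nu_x^0.\tag{35}$$
Regular solutions satisfy
$$\partial_t\beta(\xi_j)+\operatorname{div}(\beta(\xi_j)u_j)=(\beta-\rho\partial_\rho\beta)(\xi_j)\operatorname{div}u_j.$$
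Passing to the limit here and in the momentum equation gives (2), with $\theta=\operatorname{tr}\mathbf G$.

**The closure.** By (30), $\mathbf F=\nabla X$ on $N^\perp$. The image of this hyperplane is $n^\perp$, and $\mathbf G=\nabla u$ there. Hence
$$\mathbf G=\nabla u+a\otimes n,\qquad\langle a\rangle=0.$$
The vector $(\operatorname{cof}F)N$ depends only on the restriction of $F$ to $N^\perp$. Thus $(\operatorname{cof}\mathbf F)N=(\operatorname{cof}\nabla X)N$ is a nonzero multiple of $n$, independent of $m$. Since
$$\mathbf SN=\Sigma(\operatorname{cof}\mathbf F)N+\kappa\,\partial_t(\operatorname{cof}\mathbf F)N,$$
the traction $\Sigma(\boldsymbol\xi,\mathbf G)n$ is independent of $m$. Direct computation gives
$$
\begin{aligned}
n\cdot\Sigma n&=\eta\theta-2\mu\operatorname{div}_\tau u-p,\\
\Pi\Sigma n&=\mu(2\Pi\mathbb Dn+\Pi a),\\
\Pi\Sigma\Pi&=2\mu\Pi\mathbb D\Pi+(\lambda\theta-p)\Pi.
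\end{aligned}
$$
Call the first quantity $\sigma$. Dividing it by $\eta$ and using $\langle\theta\rangle=\operatorname{div}u$ gives (4). Dividing the second by $\mu$ and averaging gives $\Pi\Sigma n=2\Pi\mathbb Dn/\langle1/\mu\rangle$. Averaging the third completes (5).

If $\nu^0$ is atomic, let $\mathbf F_i=\mathbf F(t,x,\xi_i^0(x))$. By (35), $\nu$ is atomic, with
$$(\alpha_i\circ X)\det\nabla X=\alpha_i^0\det\mathbf F_i,\qquad\xi_i\circ X=\Xi(\xi_i^0,\mathbf F_i).$$
The identity $\partial_t\det\mathbf F_i=\theta(\xi_i)\det\mathbf F_i$ now gives (6). ∎

## 7. Proof of Theorem 3

**Existence and uniqueness.** Let $U_\varepsilon,F_\varepsilon,L_\varepsilon,S_\varepsilon$ be the profiles of Section 5. Use (C), and apply (29) to pairs of members of a subsequence. Then $U_\varepsilon$ converges in $C_tL^2$, and $(F_\varepsilon,L_\varepsilon,S_\varepsilon)$ converges strongly in $L^2$ to $(\mathbf F,\mathbf L,\mathbf S)$, with $\mathbf S=S(m,\mathbf F,\mathbf L)$.

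The functions $\varepsilon^{-1}\nabla_yU_\varepsilon=L_\varepsilon-\nabla_xU_\varepsilon$ are bounded in $L^2$. So the limit of $U_\varepsilon$ is a function $v(t,x)$, and $\mathbf L=\nabla_xv+\nabla_yw$ for some $w$ with $\bar w=0$. Multiplying (13) by $\varepsilon$, and separately averaging it in $y$, gives in the limit
$$\operatorname{div}_y\mathbf S=0,\qquad\bar\varrho\,\partial_tv=\operatorname{div}_x\bar{\mathbf S}.\tag{36}$$
The field $\mathbf F$ is $\nabla X$ plus a periodic $y$-gradient. Hence $\operatorname{div}_y\operatorname{cof}\mathbf F=0$ and $\overline{\operatorname{cof}\mathbf F}=\operatorname{cof}\nabla X$. The terms containing $\kappa$ therefore drop out, and (36) is equivalent to (8).

Letting $\varepsilon\to0$ in (16) gives
$$[\mathbf L]_k+[\mathbf F]_k+[\mathbf S]_k\le C.\tag{37}$$
Thus $\nabla v$, $w$ and $\nabla_yw$ have $k$ bounded $x$-derivatives. By (36), $\partial_tv$ has $k-1=d+1$ bounded $x$-derivatives. For small $T$, the map $X$ is bi-Lipschitz and $u\in L^\infty_tW^{2,\infty}$.

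For any two solutions in the stated class, choose $\kappa$ suitable for both ranges. The cell equation implies (33), and the argument (34) proves uniqueness.

**Time regularity of the corrector.** By (37), we may differentiate the cell equation for $t>0$. With $A,P$ evaluated at $(m,\mathbf F)$,
$$\operatorname{div}_y(A\nabla_y\partial_tw+g)=0,\qquad g=A\nabla_x\partial_tv+(\partial_FA[\mathbf L])\mathbf L-\partial_FP[\mathbf L].$$
Both $A$ and $g$ have $d$ bounded $x$-derivatives, uniformly in $t$. Apply $\partial_x^\alpha$, test with $\partial_x^\alpha\partial_tw$, and induct on $|\alpha|\le d$. Together with Poincaré's inequality, this gives
$$\|\partial_tw\|_{L^\infty_tH^1_yH^d_x}\le C.\tag{38}$$

**The error estimate.** The function $f=\varrho\partial_tv-\operatorname{div}_x\mathbf S$ has zero mean in $y$ and $d+1$ bounded $x$-derivatives. Put $\Phi=\nabla_y\Delta_y^{-1}f\in L^\infty_tL^2_yH^{d+1}_x$. Then
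$$\mathcal Rf=\varepsilon\operatorname{div}\mathcal R\Phi-\varepsilon\mathcal R\operatorname{div}_x\Phi,\qquad\operatorname{div}\mathcal R\mathbf S=\mathcal R\operatorname{div}_x\mathbf S.$$
Consequently $e=\mathcal RU_\varepsilon-v-\varepsilon\mathcal Rw$ solves
$$
\begin{aligned}
(\mathcal R\varrho_\varepsilon)\partial_te={}&\operatorname{div}\mathcal R(S_\varepsilon-\mathbf S-\varepsilon\Phi)\\
&+\mathcal R\big(\varepsilon\operatorname{div}_x\Phi-(\varrho_\varepsilon-\varrho)\partial_tv-\varepsilon\varrho_\varepsilon\partial_tw\big).
\end{aligned}
$$
By (38) and $|m_\varepsilon-m|\le C\varepsilon$, the second line is $O(\varepsilon)$ in $L^\infty_tL^2$. Also $\|e(0)\|\le C\varepsilon$, and
$$\mathcal R(L_\varepsilon-\mathbf L)=\nabla e+\varepsilon\mathcal R\nabla_xw,\qquad|\mathcal R(F_\varepsilon-\mathbf F)|\le C\varepsilon+\int_0^t|\nabla e|.$$
Since $\mathbf L$ is bounded,
$$\big|\mathcal R(S_\varepsilon-\mathbf S)-A(\mathcal Rm_\varepsilon,\mathcal RF_\varepsilon)\nabla e\big|\le C\Big(\varepsilon+\int_0^t|\nabla e|\Big).$$
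Lemma 5 therefore applies with $\delta=C\varepsilon$. With $v_\varepsilon=\mathcal RU_\varepsilon$, it yields
$$\sup_t\big(\|v_\varepsilon-v\|+\|X_\varepsilon-X\|+\|\nabla X_\varepsilon-\mathcal R\mathbf F\|\big)+\|\nabla v_\varepsilon-\mathcal R\mathbf L\|_{L^2_{t,x}}\le C\varepsilon.\tag{39}$$
This argument applies to every small $\varepsilon$, not only to the subsequence.

The last two bounds in (10) follow from (39). The first follows from
$$\|u_\varepsilon-u\|\le C\|v_\varepsilon-v\|+C\|\nabla u\|_{L^\infty}\|X_\varepsilon-X\|.$$
Splitting the torus into $\varepsilon$-cubes gives, for any $g(x,y)$ Lipschitz in $x$,
$$\Big|\int\mathcal Rg\,dx-\iint g\,dx\,dy\Big|\le C\varepsilon\|\nabla_xg\|_{L^\infty}.\tag{40}$$
To prove (11), change variables by $X_\varepsilon$, use (39), and apply (40) to $\beta(X,\boldsymbol\xi)\det\mathbf F$. The same argument gives $g(\xi_\varepsilon,\nabla u_\varepsilon)\rightharpoonup\langle g\rangle$ for smooth $g$ affine in $G$. As in Section 6, this implies (2) and $\langle G\rangle=\nabla u$.

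**Optimality.** Put $r_\varepsilon=(u_\varepsilon-u)\circ X_\varepsilon$ and $\Theta=(\mathbf G-\nabla u\circ X)\mathbf F$. By (39) and $u\in L^\infty_tW^{2,\infty}$,
$$\nabla r_\varepsilon=\mathcal R\Theta+O(\varepsilon)\quad\text{in }L^2_{t,x}.$$
If $\Theta\not\equiv0$, choose a smooth $\psi(t,x,y)$ with $\iiint\Theta:\psi>0$. By (40), $\iint\nabla r_\varepsilon:\mathcal R\psi$ tends to this positive number. Integration by parts bounds it by $C\varepsilon^{-1}\|r_\varepsilon\|_{L^2_{t,x}}$. This proves the lower bound.

Finally, suppose $u^0=0$ and $\Theta\equiv0$. By (38), $\mathbf L$ is continuous in time with values in $L^2$, so $\mathbf L(0)=0$. The cell equation at $t=0$ becomes $\operatorname{div}_y(p(\zeta)\operatorname{cof}\mathbf F(0))=0$. Since $\operatorname{cof}\mathbf F(0)$ is smooth, invertible and divergence free in $y$, this forces $\nabla_yp(\zeta)=0$. ∎

## 8. Proof of Theorem 4

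**1.** Let $\mu$ be constant. We claim that $\eta\theta-p$ does not depend on the microscopic variable. In class (L) this follows from (4).

In class (P), fix $(t,x)$. For small $T$, the map
$$y\mapsto\nabla X(t,x)\,y+Y^0(x,y)+\int_0^tw$$
is a small Lipschitz perturbation of the diffeomorphism $y+Y^0(x,y)$ of $\mathbb R^d$. It is therefore bi-Lipschitz. Use it as a change of variables. Then $\mathbf G$ becomes a periodic gradient field, and the cell equation becomes $\operatorname{div}\Sigma(\boldsymbol\xi,\mathbf G)=0$. Taking a second divergence gives $\Delta(\eta\theta-p)=0$. Periodicity proves the claim.

Call this common value $\sigma$. In both classes, $\langle G\rangle=\nabla u$ gives the first two formulas in (3), and
$$\langle\Sigma\rangle=2\mu\mathbb D+\langle\lambda\theta-p\rangle\mathrm{Id}=2\mu\mathbb D+(\sigma-2\mu\operatorname{div}u)\mathrm{Id}.$$

**2.** Choose states $\xi_\pm^0$ with $\mu(\xi_+^0)\ne\mu(\xi_-^0)$, and let $u^0=\sin(2\pi x_1)e_1$. For $a=1,2$, let $\xi_j^0$ equal $\xi_+^0$ when the fractional part of $jx_a$ is below $1/2$, and $\xi_-^0$ otherwise. Both sequences belong to class (L), with $\phi^0=x_a$. Both generate $\frac12(\delta_{\xi_+^0}+\delta_{\xi_-^0})$.

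As $t\to0$, the functions $\alpha_\pm$, $\xi_\pm$ and $n$ converge uniformly to their initial values, and $u(t)\rightharpoonup u^0$ in $H^1$. By (6), $\frac d{dt}\int\alpha_+\cos(2\pi x_1)\,dx$ has a limit at $t=0$, which is obtained by inserting the initial data in (7).

Initially, $n\cdot\mathbb Dn$ equals $2\pi\cos(2\pi x_1)$ for $a=1$ and vanishes for $a=2$. All other terms agree. The two limits are therefore different, so the volume fractions differ for all small $t>0$. Since the atoms stay near the distinct states $\xi_\pm^0$, the Young measures differ too. ∎

In this example the initial rate predicted by (3) is the same for both sequences, so (3) fails for at least one of them.
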